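\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Complete multipartite posets versus $Q_n$:\\ a short proof of a stronger Ramsey bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,Q_n)$ is the least $N$ for which coloring the subsets of an $N$-element set blue and red always produces a blue induced copy of $P$ or a red induced copy of the Boolean lattice $Q_n$. Let $K_{t_1,\dots,t_\ell}$ consist of $\ell$ antichains of sizes $t_1,\dots,t_\ell$, each lying entirely below the next. Winter proved that $R(K_{t_1,\dots,t_\ell},Q_n)\le n+(2+o(1))\ell n/\log n$ if $\ell=o(\log n)$ and $\max_i t_i=n^{o(1)}$. We give a short, self-contained proof by a single count. It also lowers the coefficient $2\ell$ to $\log(2\ell+1)$ and applies to all $\ell=n^{o(1)}$.
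\end{abstract}

\section{Introduction}

A Ramsey problem asks how large a structure must be before each of its colorings contains a prescribed monochromatic part. Here the structures are finite partially ordered sets, or \textit{posets}, whose elements we call \textit{vertices}. The subsets of a set $\cX$, ordered by inclusion, form the \textit{Boolean lattice} $\QQ(\cX)$, also written $Q_n$ when $|\cX|=n$. A \textit{copy} of a poset $P$ in a Boolean lattice is the image of an \textit{embedding}, that is, of a map $\phi$ with $\phi(U)\subseteq\phi(V)$ exactly when $U\le_P V$. If every vertex of the lattice is colored blue or red, we call a set of vertices \textit{blue} or \textit{red} when all its members have that color.

The \textit{poset Ramsey number} $R(P,Q)$, introduced by Axenovich and Walzer \cite{AW}, is the least $N$ such that no blue/red coloring of $Q_N$ avoids both a blue copy of $P$ and a red copy of $Q$. In the diagonal case, Gajdzica, Hodor and Micek \cite{GHM} showed that $R(Q_n,Q_n)=\Omega((n/\log n)^{3/2})$, and Axenovich and Winter \cite{Diag} showed that $R(Q_n,Q_n)\le n^2-(1-o(1))n\log n$. Off the diagonal, the linear bounds on $R(Q_2,Q_n)$ from \cite{AW,LT} were sharpened for large $n$ to
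$$n+\frac{n}{15\log n}\le R(Q_2,Q_n)\le n+\frac{(2+o(1))n}{\log n}.$$
The upper bound is due to Gr\'osz, Methuku and Tompkins \cite{GMT}, and the lower bound to Axenovich and Winter \cite{QnV}.

The \textit{complete $\ell$-partite poset} $K_{t_1,\dots,t_\ell}$ is the union of $\ell$ disjoint antichains of sizes $t_1,\dots,t_\ell\ge1$, its \textit{layers}, in which each vertex is smaller than all vertices of later layers. For instance, $Q_2=K_{1,2,1}$. Winter extended the upper bound above to this class.

\begin{theorem}[Winter {\cite[Theorem 1]{QnK}}]\label{thm_winter}
If $\ell=o(\log n)$ and $\max_i t_i=n^{o(1)}$, then
$$R(K_{t_1,\dots,t_\ell},Q_n)\le n\left(1+\frac{2+o(1)}{\log n}\right)^\ell\le n+\frac{(2+o(1))\ell n}{\log n}.$$
\end{theorem}

Our purpose is to give a simpler proof of this theorem. With no additional work, the argument yields the following stronger statement.

\begin{theorem}\label{thm_log}
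If $\ell=n^{o(1)}$ and $\max_i t_i=n^{o(1)}$, then
$$R(K_{t_1,\dots,t_\ell},Q_n)\le n+(1+o(1))\frac{n\log(2\ell+1)}{\log n}.$$
\end{theorem}

In particular, $R(K,Q_n)=n+o(n)$ for every complete multipartite poset $K$ on $n^{o(1)}$ vertices.

The proof in \cite{QnK} first treats \textit{spindles}, in which all layers but one are single vertices, using two applications of the pigeonhole principle and Dilworth's theorem. It then bounds the Ramsey number of two posets glued at a vertex by means of an auxiliary coloring, and finishes by induction on $\ell$. The account in Winter's thesis \cite{Thesis} also goes through spindles, and we know of no other proof. We handle all layers at once. Every chain splits greedily into at most $\ell$ segments, none of which has a large blue antichain between its ends, and we count chains by these ends. Spindles, Dilworth's theorem, gluing and induction are not needed.

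Several ingredients come from earlier work. Gr\'osz, Methuku and Tompkins \cite{GMT} introduced the method of finding one blue chain for each of $k!$ orderings and classifying the chains by their lowest and highest vertices. Bounding the number of orderings in a class by counting their initial segments of each size is a step of Winter's spindle argument \cite{QnK}. What we add to this method is the greedy cutting. A related device, marking points of a chain according to the antichains below and above them, was used by Patk\'os \cite{Patkos} in the Tur\'an problem for $K_{r,s,t}$.

Logarithms are binary, $[k]=\{1,\dots,k\}$, and asymptotic notation refers to $n\to\infty$. Section~\ref{sec_prelim} proves two short lemmas on chains, and Section~\ref{sec_proofs} contains the count.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\cX$ and $\cY$ are disjoint sets of sizes $n$ and $k$, and each vertex of $\QQ=\QQ(\cX\cup\cY)$ is colored blue or red.

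\subsection{Blue chains in the absence of a red $Q_n$}

The first lemma is due to Gr\'osz, Methuku and Tompkins \cite{GMT}; see also \cite[Lemma 8]{QnV}. We use their embedding. Instead of building it recursively, we read it off from the length of a longest chain, as in the usual proof of Mirsky's theorem \cite{Mirsky}.

\begin{lemma}[\cite{GMT}]\label{lem_chain}
Suppose that $\QQ$ has no red copy of $Q_n$. Then for every ordering $(y_1,\dots,y_k)$ of $\cY$ there is a blue chain $Z_0\subset\dots\subset Z_k$ with $Z_i\cap\cY=\{y_1,\dots,y_i\}$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
Write $Y_i=\{y_1,\dots,y_i\}$, with $Y_0=\varnothing$. For $X\subseteq\cX$, let $h(X)$ be the largest $m\in\{0,\dots,k+1\}$ for which there are sets
$$X_0\subseteq\dots\subseteq X_{m-1}\subseteq X\quad\text{with $X_i\cup Y_i$ blue for all $0\le i<m$}.$$
The condition is vacuous for $m=0$. If $h(X)=k+1$ for some $X$, we have the required chain. Otherwise $\phi(X)=X\cup Y_{h(X)}$ is defined for every $X$. This vertex is red, since otherwise $X_{h(X)}=X$ would extend a longest sequence. If $X\subseteq X'$, then $h(X)\le h(X')$ and so $\phi(X)\subseteq\phi(X')$. The converse holds because $\phi(X)\cap\cX=X$. Thus the image of $\phi$ is a red copy of $Q_n$, a contradiction.
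\end{proof}

\subsection{Cutting a chain}

Fix an integer $t\ge2$. For vertices $A\subseteq B$, call the interval $[A,B]=\{Z: A\subseteq Z\subseteq B\}$ \textit{narrow} if it contains no blue antichain of size $t$. A \textit{segment} of a chain is a non-empty set of consecutive vertices of that chain. A segment with lowest vertex $A$ and highest vertex $B$ is \textit{narrow} if $[A,B]$ is.

\begin{lemma}\label{lem_cut}
Suppose that $\QQ$ has no blue copy of the $\ell$-partite poset $K_{t,\dots,t}$. Then every chain in $\QQ$ can be partitioned into at most $\ell$ narrow segments.
\end{lemma}

\begin{proof}
A single vertex is a narrow segment, so we can cut the chain from the bottom up into narrow segments, making each as long as possible. Let $A_1\subset\dots\subset A_r$ be their lowest vertices. For $j<r$, the vertex $A_{j+1}$ could not be added to the $j$th segment, so $[A_j,A_{j+1}]$ contains a blue antichain of size $t$. As $t\ge2$, this antichain lies strictly between $A_j$ and $A_{j+1}$. These antichains therefore form a blue copy of $K_{t,\dots,t}$ with $r-1$ layers, and so $r\le\ell$.
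\end{proof}

\section{Proofs of Theorem \ref{thm_log} and Theorem \ref{thm_winter}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_log}]
Fix $\epsilon>0$ and put
$$t=\max\{2,t_1,\dots,t_\ell\},\qquad L=2\ell+1,\qquad k=\left\lceil(1+\epsilon)\frac{n\log L}{\log n}\right\rceil.$$
Since the $\ell$-partite poset $K=K_{t,\dots,t}$ contains $K_{t_1,\dots,t_\ell}$ as an induced subposet, it suffices to show that $R(K,Q_n)\le n+k$ for large $n$. Suppose that $\QQ$ is colored with no blue copy of $K$ and no red copy of $Q_n$.

For each ordering $\pi$ of $\cY$, choose a blue chain $Z^\pi_0\subset\dots\subset Z^\pi_k$ by Lemma~\ref{lem_chain} and cut it by Lemma~\ref{lem_cut}. List the lowest and the highest vertex of each segment, repeating $Z^\pi_k$ at the end if there are fewer than $\ell$ segments. This gives a sequence
$$A_1\subseteq B_1\subseteq A_2\subseteq B_2\subseteq\dots\subseteq A_\ell\subseteq B_\ell$$
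with every $[A_j,B_j]$ narrow, which we call the \textit{signature} of $\pi$. A signature is determined by saying, for each element of $\cX\cup\cY$, how many of its $2\ell$ terms contain that element. Hence there are at most $L^{n+k}$ signatures.

Now fix a signature and an index $i\in[k]$. The position of a vertex $Z$ in any of the chosen chains is $|Z\cap\cY|$. As the segments cover all positions, we can fix $j$ with $|A_j\cap\cY|\le i\le|B_j\cap\cY|$. Then for every $\pi$ with this signature, the blue vertex $Z^\pi_i$ lies in the same narrow interval $[A_j,B_j]$. The sets $Z^\pi_i\cap\cY$ all have size $i$, so two of the vertices $Z^\pi_i$ are incomparable whenever these sets differ. It follows that $Z^\pi_i\cap\cY$ takes fewer than $t$ values. Since the sets $Z^\pi_i\cap\cY$, $i\in[k]$, determine $\pi$, at most $t^k$ orderings share a signature. Therefore
\begin{equation}\label{eq_count}
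k!\le L^{n+k}\,t^k.
\end{equation}

We have $k!\ge(k/e)^k$, $k\ge n/\log n$ and $Lt=n^{o(1)}$. Taking logarithms in \eqref{eq_count} thus gives
$$n\log L\ \ge\ k\log\frac{k}{eLt}\ \ge\ (1-o(1))\,k\log n\ \ge\ (1-o(1))(1+\epsilon)\,n\log L,$$
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_winter}]
Note that $\log(2\ell+1)\le\ell\log3$ and $\log 3<2$. For large $n$, Theorem~\ref{thm_log} and Bernoulli's inequality therefore yield
$$R(K_{t_1,\dots,t_\ell},Q_n)\le n+\frac{2\ell n}{\log n}\le n\left(1+\frac{2}{\log n}\right)^\ell\le n\,e^{2\ell/\log n}.$$
The last expression is $n+(2+o(1))\ell n/\log n$ because $\ell=o(\log n)$.
\end{proof}

\section{Concluding remarks}

We applied Lemma~\ref{lem_cut} only to blue chains. For these, the vertices $A_j$ in its proof are blue and can be added to the antichains. Hence the bound of Theorem~\ref{thm_log} holds unchanged for the $(2\ell+1)$-partite poset $K_{1,t,1,\dots,t,1}$, which is the poset treated by the induction in \cite{QnK}. Taking $\ell=1$ gives
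$$R(K_{1,t,1},Q_n)\le n+\frac{(\log3+o(1))n}{\log n}\qquad\text{for }t=n^{o(1)}.$$
For $Q_2=K_{1,2,1}$ this is just the argument of \cite{GMT}, with the pairs of end vertices counted as nested pairs.

For a fixed complete multipartite poset $K$ that is neither a chain nor an antichain, the lower bound in \cite{QnV} shows that $n/\log n$ is the correct order of $R(K,Q_n)-n$. We do not know whether the logarithmic dependence on the number of layers in Theorem~\ref{thm_log} is also best possible.

\end{document}
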